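\documentclass[pra,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Path-independent vanishing of the Gaussian curvature at the
vapor-liquid critical point and the lattice-gas equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu \textit{et al.} showed that the vapor-liquid critical point of a smooth
equation-of-state surface is never elliptic, and proposed that the Gaussian
curvature $K$ and the slope $(\partial p/\partial T)_V$ both vanish there. We
decide both proposals for the nearest-neighbor gas on the square lattice, with
no scaling assumption. On every approach to the critical point,
$|K|$ is at most $(|T-T_C|+|V-V_C|^8)^{3/2}$ up to logarithms, and the exponent
$3/2$ is optimal. The slope is also path independent, but it tends to
$0.306\ldots$ rather than to zero. The curvature vanishes for every fluid that
obeys scaling with compressibility exponent $\gamma>1$, for arbitrary field
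mixing. In contrast, a smooth van der Waals type equation can have zero
critical curvature only if it loses the usual coexistence curve.
\end{abstract}

\maketitle

\section{Introduction}

The liquid and vapor phases of a fluid become identical at the critical point
$(T_C,V_C,p_C)$. For a smooth equation of state (EoS) $p=p(T,V)$, this point is
located by
\begin{equation}
p_V=0,\qquad p_{VV}=0. \label{cp}
\end{equation}
Here $V$ is the volume per particle, subscripts denote partial derivatives, and
all variables are made dimensionless with fixed units. The graph of the EoS has
Gaussian curvature $K$ and mean curvature $H$ given by
\begin{equation}
K=\frac{p_{TT}p_{VV}-p_{TV}^2}{(1+p_T^2+p_V^2)^2},\qquad
H=\frac{p_{TT}(1+p_V^2)+p_{VV}(1+p_T^2)-2p_Tp_Vp_{TV}}
{2(1+p_T^2+p_V^2)^{3/2}}. \label{KH}
\end{equation}
Yu \textit{et al.} \cite{Yu} noted that (\ref{cp}) gives
$K_C=-p_{TV}^2/(1+p_T^2)^2\le0$. Arguing that the critical point should not
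single out one thermodynamic process, they proposed
\begin{equation}
K_C=0,\qquad (\partial p/\partial T)_V=0 \label{prop}
\end{equation}
at that point. They met both conditions by giving the van der Waals (vdW)
parameters a temperature dependence.

The conditions (\ref{prop}) were assumed, and we know of no microscopic model
in which the first has been proved. The difficulty is that a true EoS surface
need not be twice differentiable at the critical point. Hence $K_C$ must be
understood as a limit, and its independence of the path requires proof.
Critical singularities do depend on the direction of approach \cite{GW}, and
$K$ contains the product of $p_{TT}$, which diverges, with $p_{VV}$, which
vanishes. To control it, one needs the third derivatives of the thermodynamic
potential in a whole neighborhood of the critical point.

Earlier geometric studies treat other objects, such as the surface of mass,
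energy and entropy densities \cite{Pina} or the curvature of the fluctuation
metric \cite{Rupp}. On the rigorous side, the planar lattice gas is solved only
at zero ordering field \cite{Ons,LY,MW}. On its critical isotherm, the order
parameter and the correlation length are known up to constants
\cite{CGN,CJN,KR}. Near-critical stability and scaling relations were
established in \cite{DM}. We build on these works to obtain derivative bounds
that are uniform in temperature and field together.

This paper answers two questions: which EoS surfaces can have zero critical
curvature, and whether an actual system of particles does. In section II we
show that a smooth EoS with an ordinary coexistence curve has $K_C<0$ strictly,
while scaling with $\gamma>1$ forces $K\to0$ along every path. In section III
we prove the required scaling bounds for the square-lattice gas and obtain the
main result, Theorem 3. Section IV concludes.

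Throughout, $c,C,N$ are positive constants that may change from line to line.
With $r$ the distance to the critical point defined below, $A\preceq B$ or
$B\succeq A$ means $|A|\le CB|\ln r|^N$ for all small $r$.

\section{Local shape of the critical point on smooth and on scaling EoS surfaces}

\subsection{Smooth surfaces and the extended vdW EoS}

\textbf{Theorem 1.} \emph{Let $p(T,V)$ be smooth near a point where (\ref{cp})
holds and $p_{VVV}<0$. Suppose that the nearby isotherms have a loop for
$T<T_C$ and none for $T>T_C$. If $K_C=0$, then the coexisting volumes satisfy
$V_g-V_l=O((T_C-T)^{3/2})$. Thus $K_C<0$ whenever the coexistence curve has the
usual rounded top.}

\emph{Proof.} The equation $p_{VV}=0$ defines a smooth curve $V_*(T)$, on which
$p_V$ attains its local maximum $M(T)$. We have $M(T_C)=0$, and $M'(T_C)$ is the
critical value of $p_{TV}$, which vanishes if $K_C=0$. Since $M>0$ below $T_C$
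and $M\le0$ above it, also $M''(T_C)=0$. Hence $M=O(|T-T_C|^3)$. Near the
critical point $p_V\le M-c(V-V_*)^2$. Integrate this between the coexisting
volumes, whose pressures are equal. With $w=V_g-V_l$ we get
$0\le Mw-cw^3/12$, so $w^2\le12M/c$. $\square$

The theorem applies to $p=RT/(V-b)-a/V^2$ with any smooth positive $a(T)$ and
$b(T)$. In this case
\begin{equation}
p=\frac{a}{27b^2}\left(\frac{8\theta}{3v-1}-\frac{3}{v^2}\right),\qquad
v=\frac{V}{3b},\qquad \theta=\frac{27RTb}{8a},
\end{equation}
so an isotherm has a loop exactly when $\theta<1$. The first-order forms found
in \cite{Yu} are $a=a(T_C)(2t^*-1)$ and $b=b(T_C)t^*$, with $t^*=T/T_C$. They
give
\begin{equation}
\theta=1+\frac{(t^*-1)^2}{2t^*-1}\ge1\qquad (t^*>1/2),
\end{equation}
and this fluid does not condense. Higher-order terms can restore condensation
below $T_C$, but by Theorem 1 the coexistence curve then ends in a cusp.

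\subsection{Scaling surfaces}

Real fluids are described near the critical point by a thermal field $t$, an
ordering field $h$, and a singular potential $W(t,h)$, all vanishing at that
point \cite{Widom,KFO}. Put $E=W_t$ and $m=W_h$. Take exponents with
\begin{equation}
\alpha\ge0,\quad \beta>0,\quad \gamma>1,\quad \alpha+2\beta+\gamma=2,\quad
\Delta=\beta+\gamma,
\end{equation}
and let $r=\max(|t|,|h|^{1/\Delta})$. These relations imply $\alpha+\beta<1$
and $1<\Delta=2-\alpha-\beta<2$. We consider two conditions.

(S1) $T$ and $p$ are smooth functions of $(t,h,W)$, and $V$ is a smooth
function of $(t,h,W,E,m)$. At the origin, $T_1=\partial T/\partial t$ and
$V_1=\partial V/\partial m$ are nonzero. We also write
$p_1=\partial p/\partial t$ at the origin.

(S2) In the one-phase region $W$ is of class $C^3$, and
\begin{equation}
\partial_t^i\partial_h^jW\preceq r^{2-\alpha-i-j\Delta}\quad(1\le i+j\le3),
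\qquad W_{hh}\succeq r^{-\gamma}. \label{S2}
\end{equation}

Condition (S1) allows the complete mixing of $T$, $p$ and the chemical
potential $\mu$ introduced in \cite{KFO}, because
$1/V=(\partial p/\partial\mu)_T$. Condition (S2) is the scaling law weakened to
inequalities. No scaling function is required.

\textbf{Theorem 2.} \emph{Under (S1) and (S2), uniformly in the one-phase region
as $r\to0$,}
\begin{equation}
K\preceq r^{2\gamma-2},\qquad (\partial p/\partial T)_V\to p_1/T_1 .
\end{equation}

The limit $p_1/T_1$ is the critical slope of the vapor-pressure curve $h=0$, as
in the classical smooth theory.

\emph{Proof.} Since $W_{hh}>0$, we may use $(t,m)$ as local coordinates. The
coordinate derivatives are
\[
D_t=\partial_t-\frac{W_{th}}{W_{hh}}\,\partial_h,\qquad
D_m=\frac{1}{W_{hh}}\,\partial_h .
\]
By (\ref{S2}), their coefficients satisfy $W_{th}/W_{hh}\preceq r^{\Delta-1}$
and $1/W_{hh}\preceq r^{\Delta-\beta}$. Applying $\partial_t$ or $\partial_h$ to
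either coefficient lowers the exponent in its bound by $1$ or $\Delta$,
respectively. Therefore, for $1\le i+j\le2$,
\begin{equation}
D_t^iD_m^jh\preceq r^{\Delta-i-j\beta},\quad
D_t^iD_m^jW\preceq r^{2-\alpha-i-j\beta},\quad
D_t^iD_m^jE\preceq r^{1-\alpha-i-j\beta}.
\end{equation}
In the rest of this proof, subscripts $t$ and $m$ stand for $D_t$ and $D_m$. For
$f=T$ or $p$, the chain rule gives
\begin{align*}
&f_t\to f_1, && f_m\preceq r^{\gamma}, && f_{tt}\preceq r^{\Delta-2},
&& f_{tm}\preceq r^{\gamma-1}, && f_{mm}\preceq r^{\gamma-\beta},\\
&V_t\preceq r^{-\alpha}, && V_m\to V_1, && V_{tt}\preceq r^{-1-\alpha},
&& V_{tm}\preceq r^{-\alpha-\beta}, && V_{mm}\preceq 1 .
\end{align*}
Let $\mathbf X=(T,V,p)$ and $\mathbf n=\mathbf X_t\times\mathbf X_m$. Because
$\gamma>\alpha$, the components of $\mathbf n$ obey
\[
n^T=V_tp_m-p_tV_m\to-p_1V_1,\quad
n^V=p_tT_m-T_tp_m\preceq r^\gamma,\quad
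n^p=T_tV_m-V_tT_m\to T_1V_1\ne0 .
\]
Hence $(\partial p/\partial T)_V=-n^T/n^p\to p_1/T_1$. Using
$\alpha+\beta<1$, we also find
\[
\mathbf n\cdot\mathbf X_{tt}\preceq r^{\Delta-2},\qquad
\mathbf n\cdot\mathbf X_{tm}\preceq r^{\gamma-1},\qquad
\mathbf n\cdot\mathbf X_{mm}\preceq r^{\gamma-\beta}.
\]
Finally,
\[
K=\frac{(\mathbf n\cdot\mathbf X_{tt})(\mathbf n\cdot\mathbf X_{mm})
-(\mathbf n\cdot\mathbf X_{tm})^2}{|\mathbf n|^4},
\]
and both terms in the numerator are $\preceq r^{2\gamma-2}$. $\square$

\section{The proposal and the square-lattice gas}

\subsection{Model and main result}

Each site of $\mathbb Z^2$ holds at most one particle, and each pair of
neighboring particles has energy $-4$. We set $k_B=1$. The model is equivalent
\cite{LY} to Ising spins with weight
$\exp(J\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x)$, where $J=1/T$
and $h=(4+\mu/2)/T$. If $\psi(J,h)$ is the logarithm of the Ising partition
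function per site and $m=\psi_h$, then
\begin{equation}
p=T(\psi+h)-2,\qquad V=\frac{2}{1+m}. \label{LG}
\end{equation}
The critical point has $J_C=\frac12\ln(1+\sqrt2)$, $h=0$ and $V_C=2$. There
$\psi_C=\frac12\ln2+2G/\pi$, with $G$ Catalan's constant, and $\psi_J=\sqrt2$
\cite{Ons}. We exclude the coexistence curve itself, where the one-phase and
two-phase parts of the surface are joined.

\textbf{Theorem 3.} \emph{Let $\epsilon=|T-T_C|+|V-V_C|^8$. For the
square-lattice gas the following hold.}

\emph{(i) At every state off the coexistence curve with $\epsilon>0$ small,}
\begin{equation}
|K|\le C\,\epsilon^{3/2}|\ln\epsilon|^N . \label{main}
\end{equation}

\emph{(ii) As $\epsilon\to0$ through such states,}
\begin{equation}
\left(\frac{\partial p}{\partial T}\right)_V\to
s_C=\psi_C-\sqrt2J_C=0.306\ldots
\end{equation}

\emph{(iii) On the critical isochore,
$K\le-c\,\epsilon^{3/2}|\ln\epsilon|^{-N}$ along a sequence $T\downarrow T_C$,
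so the exponent in (\ref{main}) is optimal. On the same isochore, $H$ diverges
in proportion to $|\ln\epsilon|$ as $T\downarrow T_C$.}

Set
\begin{equation}
t=J-J_C,\qquad W=\psi-\psi_C-\sqrt2\,t,\qquad
r=\max(|t|,|h|^{8/15}),\qquad L=1/r .
\end{equation}
Then (S1) follows from (\ref{LG}), with $p_1/T_1=s_C$. The work is to prove (S2)
with $\alpha=0$, $\beta=1/8$ and $\gamma=7/4$. By spin reversal we take
$h\ge0$. The observables conjugate to $h$ and $t$ are
\begin{equation}
O_1(x)=\sigma_x,\qquad
O_2(x)=\sigma_x\sigma_{x+\hat1}+\sigma_x\sigma_{x+\hat2}-\sqrt2,
\end{equation}
and we assign them the dimensions $d_1=1/8$ and $d_2=1$.

We write $\|x\|$ for the maximum norm and $\langle\cdot\rangle$ for the
infinite-volume plus state. Semicolons denote cumulants. The state in the box
$\{\|x\|<k\}$, with the other spins frozen to $\tau$, is
$\langle\cdot\rangle_k^\tau$.

We use the FKG, GHS and Ginibre inequalities \cite{FV,GHS,Gin}. We also use the
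Fortuin--Kasteleyn (FK) representation \cite{Grim,CJN}, in which the field is
represented by edges to a ghost site, and sites connected to the ghost have spin
$+1$. The further published inputs are these.

(F1) At $t=h=0$, $\langle\sigma_0\rangle_k^+\le Ck^{-1/8}$ \cite{DHN} and
$\langle O_2(0)\rangle_k^+\le C/k$ \cite{HS}.

(F2) At $t=h=0$, the FK model in $k\le\|x\|\le2k$ with wired boundaries has no
open crossing between them with probability at least $c$ \cite{DHN}.

(F3) At $h=0$ and small $t\ne0$,
$\langle\sigma_0;\sigma_x\rangle\le Ce^{-c|t|\|x\|}$. The exact correlation
length is of order $1/|t|$ \cite{MW}. The transfer-matrix representation gives
the uniform prefactor on the axes, and the inequalities of \cite{MMS} extend the
bound to all $x$.

(F4) At $t=0$ and small $h$, $m\ge ch^{1/15}$ \cite{CGN}.

(F5) For each $\zeta>0$ there is $M$ such that the following holds at $t=0$ for
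all small $h>0$, with $n=\lceil Mh^{-8/15}\rceil$. Consider the FK model in
$Q=[0,3n]^2$ with free boundary. With probability at least $1-\zeta$, some
circuit of sites surrounds $[n,2n]^2$ and has all its sites connected to the
ghost within $Q$. This is the good-annulus estimate in section 3 of \cite{CJN}.

(F6) The function $\psi$ is analytic if $h\ne0$ or $t<0$ \cite{LP,Ott}. For
$h>0$, the derivatives of $W$ are the cumulants of $O_1$ and $O_2$ summed over
relative positions. If $F$ and $F'$ depend on the spins in finite sets $X$ and
$Y$, then \cite{Leb}
\begin{equation}
|\langle F;F'\rangle|\le\|F\|_\infty\|F'\|_\infty
\sum_{x\in X,\,y\in Y}\langle\sigma_x;\sigma_y\rangle . \label{leb}
\end{equation}

\subsection{Influence of a boundary}

Define $\omega_a(k)=\max_\tau|\langle O_a(0)\rangle_k^\tau|$ for $k\ge0$. It is
nonincreasing in $k$, and $\omega_a(0)=\|O_a\|_\infty$.

Take $q\le3$ sites $x_i$ and integers $0\le k_i\le\frac13\min_{j\ne i}\|x_i-x_j\|$,
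such that the boxes $\{\|y-x_i\|<k_i\}$ contain no frozen spin. Given the spins
outside these boxes, the variables $O_{a_i}(x_i)$ are independent, with means
bounded by $\omega_{a_i}(k_i)$. Writing a cumulant in terms of moments, we obtain
\begin{equation}
|\langle O_{a_1}(x_1);\ldots;O_{a_q}(x_q)\rangle|
\le C\prod_{i=1}^q\omega_{a_i}(k_i) \label{prod}
\end{equation}
in finite or infinite volume.

The next lemma is a near-critical stability estimate in the spirit of \cite{DM}.
It loses a logarithm, but it covers arbitrary spin boundary conditions and both
perturbations at once.

\textbf{Lemma 1.} \emph{There are $A$ and $c_0>0$ with the following property.
If $R\ge2$, $|t|R\ln R\le c_0$ and $hR^{15/8}\le c_0$, then}
\begin{equation}
\omega_a(k)\le2A(1+k)^{-d_a}\qquad(0\le k\le R,\ a=1,2). \label{infl}
\end{equation}

\emph{Proof.} We first prove (\ref{infl}) at $t=h=0$, for all $k$ and with $A$
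in place of $2A$. For $a=1$ this follows from FKG and (F1).

For $a=2$ and $k\ge2$, let $g_k(\eta)=\langle O_2(0)\rangle_k^\eta$, a function
of the spins $\eta$ on the layer $\|x\|=k$. Ginibre's inequality and (F1) give
$g_k\le C/k$. Since $\langle g_k\rangle=\langle O_2\rangle=0$, it follows that
$\langle|g_k|\rangle\le2C/k$.

Let $Z(\tau,\eta)$ be the partition function of the annulus $k<\|x\|<2k$ with
outer layer $\tau$ and inner layer $\eta$. By FKG, the mixed differences of
$\ln Z$ in $\tau$ and $\eta$ are nonnegative. Hence
\[
1\le\frac{Z(\tau,\eta)Z(+,+)}{Z(\tau,+)Z(+,\eta)}
\le\frac{Z(+,+)Z(-,-)}{Z(+,-)Z(-,+)}\le C .
\]
The last step holds because $Z(+,-)/Z(+,+)$ is the probability in (F2). So the
conditional laws of $\eta$ for any two values of $\tau$ have densities bounded by
a constant with respect to each other. The unconditional law is a mixture of
them. Therefore $|g_{2k}(\tau)|\le C\langle|g_k|\rangle\le C/k$ for every $\tau$,
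which proves the claim at the critical point.

Now move along the segment $(\lambda t,\lambda h)$, $0\le\lambda\le1$. As long
as (\ref{infl}) holds, we may apply (\ref{prod}) to $0$ and a site $y$ with
$\|y\|=j\le k\le R$. We use the radii $\lfloor j/3\rfloor$ and
$\min(\lfloor j/3\rfloor,k-j)$. This gives
\[
\sum_y|\langle O_a(0);O_b(y)\rangle_k^\tau|
\le CA^2\sum_{j=0}^k(1+j)^{1-d_a}
\left[(1+j)^{-d_b}+(1+k-j)^{-d_b}\right].
\]
The last sum is at most $C(1+k)^{15/8-d_a}$ for $b=1$, and at most
$C(1+k)^{1-d_a}\ln(2+k)$ for $b=2$. Consequently
\[
\left|\frac{d}{d\lambda}\langle O_a(0)\rangle_k^\tau\right|
\le CA^2(1+k)^{-d_a}\left(hR^{15/8}+|t|R\ln R\right)
\le\frac A2(1+k)^{-d_a}
\]
if $c_0$ is small. Thus (\ref{infl}) holds with $3A/2$ in place of $2A$ up to
the first $\lambda$ at which it could fail. Only finitely many continuous
functions of $\lambda$ are involved, so it never fails. $\square$

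\subsection{Decay of correlations}

We next carry the block argument of \cite{CJN} off the critical isotherm, by a
relative-entropy comparison.

\textbf{Lemma 2.} \emph{For $h>0$ and small $r$,}
\begin{equation}
\langle\sigma_0;\sigma_x\rangle\le
C\exp\left(-\frac{c\|x\|}{L\ln^2L}\right). \label{decay}
\end{equation}

\emph{Proof.} If $|t|>h^{8/15}/\ln^2(1/h)$, then $1/|t|\le CL\ln^2L$. By GHS
the covariance is at most its value at $h=0$, and (F3) gives the result. Assume
from now on that $|t|\le h^{8/15}/\ln^2(1/h)$, so that $L=h^{-8/15}$.

Fix $\zeta$ by $4(2\zeta)^{1/16}=e^{-1}$, and take $n$ and $Q$ from (F5). We
compare the free FK measures on $Q$ at $(t,h)$ and at $(0,h)$. They belong to an
exponential family with parameter $\ln(e^{2J}-1)$, whose statistic is the number
$\mathcal N$ of open lattice edges. The sum of their two relative entropies is
therefore at most $C|t|$ times the difference of the two means of $\mathcal N$.

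An edge $xy$ is open with probability
$(1-e^{-2J})(1+\langle\sigma_x\sigma_y\rangle_Q)/2$. Lemma 1 applies at both
parameter values with $R=\lfloor cL\rfloor$. For $x$ at distance $j\ge1$ from
the boundary of $Q$, it gives $|\langle O_2(x)\rangle_Q|\le C/\min(j,R)$. The
two means of $\mathcal N$ thus differ by at most
\[
C\left(|t|n^2+n\ln n+n^2/R\right)\le Cn\ln n .
\]
The relative entropies are at most $C|t|n\ln n\le C/\ln(1/h)$, which tends to
zero. By Pinsker's inequality, the event in (F5) has probability at least
$1-2\zeta$ at $(t,h)$ when $r$ is small.

Tile the plane by the squares $nz+[n,2n)^2$, $z\in\mathbb Z^2$. Call $z$ bad if
the event in (F5) fails in $nz+Q$. This event is increasing, and every boundary
condition dominates the free one. So any $k$ indices whose squares $nz+Q$ are
disjoint are all bad with probability at most $(2\zeta)^k$.

Let $P_\ell$ be the probability that a nearest-neighbor path of minus spins
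joins $0$ to $\{\|y\|\ge\ell\}$, where $\ell\ge4n$. Such a path cannot cross a
circuit connected to the ghost, so every tile it meets is bad. There is then a
self-avoiding path of $k=\lfloor\ell/n\rfloor$ bad tiles starting at the tile of
$0$. At least $k/16$ of their indices agree modulo $4$, and the corresponding
squares are disjoint. Hence
\[
P_\ell\le4^k(2\zeta)^{k/16}=e^{-k}.
\]

Finally, take $\ell=\|x\|$ and reveal the minus clusters attached to
$\{\|y\|\ge\ell\}$. If they miss $0$, then either $\sigma_0$ is revealed to be
$+1$, or $0$ lies in an unexplored region with plus boundary. In both cases FKG
shows that the conditional mean of $\sigma_0$ is at least
$\langle\sigma_0\rangle_\ell^+$. Thus
$m\ge\langle\sigma_0\rangle_\ell^+-2P_\ell$, and
\[
\langle\sigma_0;\sigma_x\rangle
=(1+m)\left(\langle\sigma_0\,|\,\sigma_x=1\rangle-m\right)
\le2\left(\langle\sigma_0\rangle_\ell^+-m\right)\le4P_\ell .
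\]
Since $n\le CL$, this proves (\ref{decay}). The case $\|x\|<4n$ is absorbed in
the constant. $\square$

\subsection{Derivatives of the potential}

\textbf{Lemma 3.} \emph{In the one-phase region,}
\begin{equation}
\partial_t^i\partial_h^jW\preceq L^{-2+i+15j/8}\quad(1\le i+j\le3),\qquad
W_{hh}\succeq L^{7/4}. \label{der}
\end{equation}

\emph{Proof.} It suffices to treat $h>0$, since the line $h=0$, $t<0$ follows by
continuity. Lemma 1 applies with $R=\lfloor cL/\ln L\rfloor$. It gives
$|\langle O_a\rangle|\le\omega_a(R)\preceq L^{-d_a}$, which is the case $i+j=1$.

For $q=i+j=2$ or $3$, we sum a cumulant over configurations of $q$ sites modulo
translation. In a configuration of diameter $D$, some site is at distance at
least $D/2$ from the others. The cumulant is the covariance of the observable at
that site with a bounded function of the remaining ones. By (\ref{leb}) and
Lemma 2 it is at most $C\exp[-cD/(L\ln^2L)]$. There are at most $CD^3$
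configurations of diameter $D$, so those with $D>L'=L\ln^4L$ contribute $O(1)$.

For $D\le L'$, let $\ell_s$ be the distance from the $s$th site to the nearest
other site. Use (\ref{prod}) with radii $\min(R,\lfloor\ell_s/3\rfloor)$. The
cumulant is then $\preceq\prod_s(1+\ell_s)^{-d_{a_s}}$. Because $d_a+d_b\le2$,
the sum for $q=2$ is bounded by
\[
\sum_{\ell\le L'}(1+\ell)^{1-d_a-d_b}\preceq L^{2-d_a-d_b}.
\]
For $q=3$, let the closest pair carry the labels $a,b$ and have separation
$\ell$. Let the third site carry the label $f$ and lie at distance $\ell'$ from
that pair. The sum is bounded by finitely many terms of the form
\[
\sum_{\ell,\ell'\le L'}(1+\ell)^{1-d_a-d_b}(1+\ell')^{1-d_f}
\preceq L^{4-d_a-d_b-d_f}.
\]
In both cases the exponent is $2(q-1)-i-j/8=-2+i+15j/8\ge0$. This proves the
upper bounds.

For the lower bound, integrate $W_{th}\preceq L^{7/8}$ in $t$, starting from
(F4). This shows that there is $N_1$ such that, for small $h$,
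\begin{equation}
m(t,h)\ge ch^{1/15}\qquad\text{whenever}\quad
|t|\le h^{8/15}/\ln^{N_1}(1/h). \label{mlow}
\end{equation}
Given an arbitrary $(t,h)$, put $h'=(L^{-1}\ln^{N_2}L)^{15/8}>h$ with $N_2$
large. Then (\ref{mlow}) applies at $(t,h')$ and gives
$m(t,h')\ge cL^{-1/8}\ln^{N_2/8}L$. On the other hand,
$m(t,h)\preceq L^{-1/8}$. For $N_2$ large enough, $m(t,h')\ge2m(t,h)$. By GHS,
$m$ is concave in $h\ge0$, so
\[
W_{hh}(t,h)\ge\frac{m(t,h')-m(t,h)}{h'-h}\ge\frac c2\,(h')^{-14/15}
\succeq L^{7/4}.\qquad\square
\]

\subsection{Curvatures of the lattice-gas surface}

\emph{Proof of Theorem 3.} Inside the two-phase region, $p=T\psi(J,0)-2$ depends
only on $T$ and is smooth for $T<T_C$. There $K=0$, and
$p_T=\psi-J\psi_J\to s_C$ by Onsager's solution.

In the one-phase region, Lemma 3 is (S2). Theorem 2 then gives
$K\preceq r^{3/2}$ and $p_T\to s_C$. It remains to compare $r$ with $\epsilon$.
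Since $|m|\ge\tanh|h|$, the limit $\epsilon\to0$ forces $r\to0$. The bound
$m\preceq r^{1/8}$ gives $\epsilon\preceq r$. Conversely, if the condition in
(\ref{mlow}) holds, then $r\le Cm^8$, and if it fails, then $r\preceq|t|$. Thus
$r\preceq\epsilon$. This proves (i) and (ii).

For (iii), introduce $f(T,m)=T(mh-\psi)$, which is even in $m$. Then
$p=(1+m)f_m-f-2$ and $m=2/V-1$. On the isochore $m=0$, $T>T_C$, write
$s(T)=-f_T$ and $u(T)=f_{mm}=T/W_{hh}$. Differentiation gives
\[
p_T=s,\quad p_{TT}=s',\quad p_V=-\frac u2,\quad p_{VV}=\frac{3u}4,\quad
p_{TV}=-\frac{u'}2,
\]
and therefore
\begin{equation}
K=\frac{3us'-u'^2}{4(1+s^2+u^2/4)^2}. \label{iso}
\end{equation}
By Lemma 3, $\epsilon^{7/4}\preceq u\preceq\epsilon^{7/4}$ and
$u'\preceq\epsilon^{3/4}$. By Onsager's solution, $s'$ is asymptotic to a
positive multiple of $|\ln\epsilon|$. The statement about $H$ now follows from
(\ref{KH}).

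Since $u\to0$ at $T_C$, the mean value theorem gives, for each $T$, a
temperature $\tilde T\in(T_C,T)$ with $u'(\tilde T)=u(T)/(T-T_C)$. The function
$\epsilon^{3/4}|\ln\epsilon|^{-N}$ is increasing for small $\epsilon$. Hence
$u'(\tilde T)\succeq(\tilde T-T_C)^{3/4}$. At these temperatures $u'^2$ dominates
$3us'\preceq(\tilde T-T_C)^{7/4}$ in (\ref{iso}), which proves (iii). $\square$

The condition $\gamma>1$ cannot be dropped. Equation (\ref{iso}) holds on every
hypercubic lattice. In five or more dimensions $\gamma=1$, with $u'\ge c$ near
$T_C$ \cite{AG}, while $s'$ stays bounded \cite{Sokal}. There $K$ stays below a
negative constant along the critical isochore.

\section{Conclusions}

For the square-lattice gas, the two conditions in (\ref{prop}) have opposite
fates. The Gaussian curvature tends to zero along every path, with optimal
exponent $3/2$. The slope $(\partial p/\partial T)_V$ is also independent of the
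path, but its limit is positive. In reduced units it is
$T_Cs_C/p_C\approx6.34$. The critical point is not locally flat, since the mean
curvature diverges along the critical isochore.

The curvature vanishes because the compressibility diverges faster than
$1/|T-T_C|$. A smooth temperature dependence of the vdW parameters cannot
imitate this while keeping an ordinary coexistence curve.

For three-dimensional fluids, $\gamma\approx1.237$ \cite{PV}, and Theorem 2
gives $K\preceq r^{2\gamma-2}$ with $2\gamma-2\approx0.47$. This conclusion is
conditional on the scaling bounds (S2). We have proved them only for the planar
model. In three dimensions, rigorous scaling relations have recently been
obtained at the critical temperature \cite{LMX}, but they do not supply (S2).

\begin{thebibliography}{99}
\bibitem{Yu} J. S. Yu, X. Zhou, J. F. Chen, W. K. Du, X. Wang, and Q. H. Liu,
arXiv:2101.10618 (2021).
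\bibitem{GW} R. B. Griffiths and J. C. Wheeler, Phys. Rev. A \textbf{2}, 1047
(1970).
\bibitem{Pina} E. Pi\~na, Rev. Mex. F\'{\i}s. \textbf{41}, 365 (1995).
\bibitem{Rupp} G. Ruppeiner, Rev. Mod. Phys. \textbf{67}, 605 (1995).
\bibitem{Ons} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).
\bibitem{LY} T. D. Lee and C. N. Yang, Phys. Rev. \textbf{87}, 410 (1952).
\bibitem{MW} B. M. McCoy and T. T. Wu, \textit{The Two-Dimensional Ising Model}
(Harvard University Press, 1973).
\bibitem{CGN} F. Camia, C. Garban, and C. M. Newman, Probab. Theory Relat.
Fields \textbf{160}, 175 (2014).
\bibitem{CJN} F. Camia, J. Jiang, and C. M. Newman, Commun. Pure Appl. Math.
\textbf{73}, 1371 (2020); arXiv:1707.02668.
\bibitem{KR} F. R. Klausen and A. Raoufi, J. Stat. Phys. \textbf{188}, 21
(2022).
\bibitem{DM} H. Duminil-Copin and I. Manolescu, Forum Math. Pi \textbf{10}, e23
(2022).
\bibitem{Widom} B. Widom, J. Chem. Phys. \textbf{43}, 3898 (1965).
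\bibitem{KFO} Y. C. Kim, M. E. Fisher, and G. Orkoulas, Phys. Rev. E
\textbf{67}, 061506 (2003).
\bibitem{FV} S. Friedli and Y. Velenik, \textit{Statistical Mechanics of Lattice
Systems} (Cambridge University Press, 2017).
\bibitem{GHS} R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys.
\textbf{11}, 790 (1970).
\bibitem{Gin} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Grim} G. Grimmett, \textit{The Random-Cluster Model} (Springer, 2006).
\bibitem{DHN} H. Duminil-Copin, C. Hongler, and P. Nolin, Commun. Pure Appl.
Math. \textbf{64}, 1165 (2011).
\bibitem{HS} C. Hongler and S. Smirnov, Acta Math. \textbf{211}, 191 (2013).
\bibitem{MMS} A. Messager and S. Miracle-Sol\'e, J. Stat. Phys. \textbf{17}, 245
(1977).
\bibitem{LP} J. L. Lebowitz and O. Penrose, Commun. Math. Phys. \textbf{11}, 99
(1968).
\bibitem{Ott} S. Ott, Commun. Math. Phys. \textbf{377}, 675 (2020).
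\bibitem{Leb} J. L. Lebowitz, Commun. Math. Phys. \textbf{28}, 313 (1972).
\bibitem{AG} M. Aizenman and R. Graham, Nucl. Phys. B \textbf{225}, 261 (1983).
\bibitem{Sokal} A. D. Sokal, Phys. Lett. A \textbf{71}, 451 (1979).
\bibitem{PV} A. Pelissetto and E. Vicari, Phys. Rep. \textbf{368}, 549 (2002).
\bibitem{LMX} X. Li, W. Mei, and A. Xia, arXiv:2612.27027 (2026).
\end{thebibliography}

\end{document}
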